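\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\nb}{\nabla}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ws}{\stackrel{*}{\rightharpoonup}}
\newcommand{\seg}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}

\title{A short convergence proof for a phase-field approximation of the planar Steiner problem}
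\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chambolle, Ferrari and Merlet on the phase-field approximation of planar branched transport with cost $1+\alpha m$ per unit length: $\Gamma$-convergence for every $\alpha\ge0$, and equicoercivity for $\alpha>0$. The sharp lower bound and the rectifiability of the limit follow from Young's inequality and the product and chain rules, without any one-dimensional reduction. For the upper bound we prove the density of polyhedral measures directly, by replacing the network with chords of small discs and rounding their endpoints to a grid. The recovery sequence is then explicit. Only textbook facts on $BV$ functions and rectifiable sets are quoted.
\end{abstract}

\section{Introduction}

This paper revisits the phase-field model proposed by Chambolle, Ferrari and Merlet~\cite{CFM} for the Steiner problem and for branched transport with an affine cost. Like the earlier models of~\cite{OS,BLS}, it replaces an unknown network by functions on a fixed domain, here through an energy of Ambrosio--Tortorelli type~\cite{AT}. The results below are those of~\cite{CFM}. Our contribution is a simpler proof.

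We first fix the setting. The domain $\Om\subset\R^2$ is open, bounded and convex, $S=\{x_0,\dots,x_N\}$ consists of $N+1$ distinct points of $\Om$, and
\[
f:=N\delta_{x_0}-\sum_{j=1}^N\delta_{x_j}.
\]
Measures on $\ov\Om$ and vector fields on $\Om$ are extended by zero, and divergences are taken in $\mathcal D'(\R^2)$. We denote by $\M_S(\ov\Om)$ the set of all $\sigma\in\M(\ov\Om,\R^2)$ with $\nb\cdot\sigma=f$. A finite measure is \emph{rectifiable} if it has the form
\[
\sigma=U(M,\theta,\xi):=\theta\,\xi\,\Hs\restr M,
\]
with $M$ a countably $\Hs$-rectifiable Borel set, $\xi$ a Borel unit tangent field and $\theta$ a Borel multiplicity. We always discard the set $\{\theta=0\}$, so that $\theta>0$ on $M$.

Let $\rho\ge0$ be a smooth radial function with integral one and support in the unit disc, and let $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. Let $\eta=\eta(\eps)>0$ satisfy
\[
\eta/\eps\longrightarrow\alpha\in[0,+\infty)\qquad\text{as }\eps\downarrow0 .
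\]
The admissible fluxes and phase fields are
\begin{align*}
V_\eps&:=\{\sigma\in L^2(\Om,\R^2):\ \nb\cdot\sigma=f*\rho_\eps\},\\
W_\eps&:=\{\phi\in H^1(\Om):\ \eta\le\phi\le1,\ \phi=1\text{ on }\partial\Om\}.
\end{align*}
For $(\sigma,\phi)\in V_\eps\times W_\eps$ the energy is
\begin{equation}\label{eq:F}
\F_\eps(\sigma,\phi):=\int_\Om\Big[\frac{\phi^2|\sigma|^2}{2\eps}+\frac\eps2|\nb\phi|^2+\frac{(1-\phi)^2}{2\eps}\Big]\dd x .
\end{equation}
For $\phi\equiv1$ and $\sigma=U(M,\theta,\xi)\in\M_S(\ov\Om)$ the limit energy is
\begin{equation}\label{eq:E}
\E_\alpha(\sigma,\phi):=\int_M(1+\alpha\theta)\dd\Hs=\Hs(M)+\alpha|\sigma|(\ov\Om).
\end{equation}
Both functionals equal $+\infty$ on the rest of $\M(\ov\Om,\R^2)\times L^1(\Om)$. The first factor carries the weak-$*$ topology of the dual of $C(\ov\Om,\R^2)$.

The first two theorems say that $\F_\eps$ $\Gamma$-converges to $\E_\alpha$.

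\begin{theorem}[$\Gamma$-$\liminf$]\label{thm:liminf}
Let $\alpha\ge0$. If $\sigma_\eps\ws\sigma$ and $\phi_\eps\to\phi$ in $L^1(\Om)$, then
\[
\liminf_{\eps\downarrow0}\F_\eps(\sigma_\eps,\phi_\eps)\ge\E_\alpha(\sigma,\phi).
\]
\end{theorem}

\begin{theorem}[$\Gamma$-$\limsup$]\label{thm:limsup}
Let $\alpha\ge0$. Every $(\sigma,\phi)\in\M(\ov\Om,\R^2)\times L^1(\Om)$ is the limit of a family $(\sigma_\eps,\phi_\eps)$ with
\[
\limsup_{\eps\downarrow0}\F_\eps(\sigma_\eps,\phi_\eps)\le\E_\alpha(\sigma,\phi).
\]
\end{theorem}

The third one provides compactness.

\begin{theorem}[Equicoercivity]\label{thm:coercive}
Let $\alpha>0$ and $\sup_\eps\F_\eps(\sigma_\eps,\phi_\eps)<+\infty$. Then $\phi_\eps\to1$ in $L^1(\Om)$ and, along some sequence $\eps_j\downarrow0$, the fields $\sigma_{\eps_j}$ converge weakly-$*$ to a rectifiable measure in $\M_S(\ov\Om)$.
\end{theorem}

In~\cite{CFM} the lower bound follows the method of Iurlano~\cite{Iur}. It is proved on an interval, carried to the plane by slicing, and optimized over directions with a localization lemma. Later results on related functionals also go through a reduced problem on slices~\cite{CFMk,FRW}. We avoid this reduction. Away from $S$ the flux is a rotated gradient $\nb^\perp u_\eps$. We differentiate the product $z_\eps h(u_\eps)$, where $z_\eps$ is a function of $\phi_\eps$ and $|h|\le1/2$. In the limit this gives $|Dh(u)|\le\mu$ for a measure $\mu$ that \emph{does not depend on $h$}. Oscillating functions $h$ then yield rectifiability, and steep ones yield the sharp bound on the length.

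The upper bound in~\cite{CFM} needs the density of polyhedral measures. This is obtained there by cancelling the divergence with an auxiliary network, quantizing a potential, applying an approximation result of~\cite{BCG} on each piece of a partition, and gluing. A general density theorem for currents was later proved in~\cite{CFMh} by means of a deformation lemma; see also~\cite{CDMS,MW}. We use none of these results. Our argument rests on the fact that a rectifiable set of finite length is almost covered by small disjoint discs whose boundaries it meets at most twice. Finally, an explicit formula replaces the Neumann problems solved in~\cite{CFM} at the ends of each segment.

\begin{remark}
Several ingredients are borrowed. The use of Young's inequality goes back to Modica and Mortola~\cite{MM}, and the mass is estimated on a sublevel set of $\phi$ also in~\cite{CFM,CFMk}. Multiplying by a function of the phase field is a customary way to get compactness for Ambrosio--Tortorelli energies. Testing the chain rule with bounded functions is the idea of the proofs of $SBV$ compactness by Ambrosio~\cite{Amb} and by Alberti and Mantegazza~\cite{AM}, and a bound by one measure for all truncations appears in Dal Maso's definition of $GBD$~\cite{DM}. Flattening in small balls and then moving to a well-placed grid is the classical scheme of polyhedral approximation~\cite{FF,Wh,CDMS,CFMh}, of which Section~\ref{sec:density} is an elementary version for networks. The strips and the exponential profile of Section~\ref{sec:recovery} follow~\cite{CFM}.
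\end{remark}

\noindent\textbf{Structure of the paper:} Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:local} contains the lower bound for divergence-free fields in a disc. Theorems~\ref{thm:coercive} and~\ref{thm:liminf} are deduced from it in Section~\ref{sec:lower}, and Theorem~\ref{thm:limsup} is proved in Section~\ref{sec:upper}.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $B_r(x)$ for an open disc and $|A|$ for the area of a set $A$. We set $\nb^\perp u=(\partial_2u,-\partial_1u)$ and use $D^\perp u$ for its distributional version. Recall that the weak-$*$ topology is metrizable on bounded subsets of $\M(\ov\Om,\R^2)$.

\subsection{$BV$ functions and the chain rule}

Let $B$ be a disc. A divergence-free field in $L^2(B,\R^2)$ equals $\nb^\perp u$ for some $u\in H^1(B)$ with zero mean. A sequence of such functions with gradients bounded in $L^1$ has a subsequence converging in $L^1(B)$ to an element of $BV(B)$ \cite[Thms.~3.23 and~3.44]{AFP}.

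The derivative of $u\in BV(B)$ is the sum of two mutually singular measures,
\[
Du=D^du+(u^+-u^-)\,\nu_u\,\Hs\restr J_u .
\]
Here $D^du$ is the diffuse (absolutely continuous plus Cantor) part, and the jump set $J_u$ is countably $\Hs$-rectifiable with unit normal $\nu_u$. If $h\in C^1(\R)$ is Lipschitz, then
\begin{equation}\label{eq:chain}
|Dh(u)|=|h'(\tilde u)|\,|D^du|+|h(u^+)-h(u^-)|\,\Hs\restr J_u ,
\end{equation}
where $\tilde u$ is the approximate limit of $u$ \cite[Thms.~3.78 and~3.96]{AFP}.

\subsection{Rectifiable sets and measures}

Let $M$ be a bounded, countably $\Hs$-rectifiable Borel set with $\Hs(M)<\infty$ and unit tangent $\xi$. We need three facts.
\begin{enumerate}[(R1)]
\item \emph{Density} \cite[3.2.19]{Fed}. For $\Hs$-a.e.\ $x\in M$ we have $\Hs(M\cap B_r(x))/(2r)\to1$ as $r\downarrow0$.
\item \emph{Coarea formula} \cite[Thm.~2.93]{AFP}. If $g:\R^2\to\R$ is Lipschitz and $w$ is a Borel function integrable on $M$, then
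\[
\int_Mw\,|\partial_\xi g|\dd\Hs=\int_\R\ \sum_{y\in M\cap\{g=r\}}w(y)\dd r .
\]
\item \emph{Vitali--Besicovitch theorem} \cite[Thm.~2.19]{AFP}. If a family of closed discs contains arbitrarily small discs centred at $\Hs$-a.e.\ point of $M$, then a countable disjoint subfamily covers $\Hs$-almost all of $M$.
\end{enumerate}

For $a\ne b$ let $\seg{a,b}:=U\big([a,b],1,\frac{b-a}{|b-a|}\big)$, and let $\seg{a,a}:=0$. This measure has divergence $\delta_a-\delta_b$ and depends weakly-$*$ continuously on $(a,b)$. Finite linear combinations of such measures are called \emph{polyhedral}.

\section{A Local Lower Bound}\label{sec:local}

The following statement contains both the rectifiability of the limit and the bound on its length. Convergence of measures is tested here against $C_c(B)$.

\begin{theorem}\label{thm:local}
Let $B$ be an open disc. Let $\sigma_n\in L^2(B,\R^2)$ be divergence free in $B$ and bounded in $L^1$, and let $z_n\in H^1(B,[0,1])$. Assume that
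\[
z_n\to1\ \text{in }L^1(B),\qquad\int_Bz_n|\sigma_n|\dd x\to0,\qquad\sigma_n\ws\sigma,\qquad\tfrac12|\nb z_n|\dd x\ws\mu ,
\]
with $\mu$ finite. Then $\sigma=U(M,\theta,\xi)$ is rectifiable and $\Hs\restr M\le\mu$.
\end{theorem}

\begin{proof}
Write $\sigma_n=\nb^\perp u_n$ with $u_n$ of zero mean. Along a subsequence $u_n\to u$ in $L^1(B)$, where $u\in BV(B)$ and $\sigma=D^\perp u$.

Let $h\in C^1(\R)$ be Lipschitz with $|h|\le1/2$. Then $z_nh(u_n)\to h(u)$ in $L^1(B)$, and the product rule gives
\[
\big|\nb\big(z_nh(u_n)\big)\big|\le\tfrac12|\nb z_n|+\|h'\|_\infty\,z_n|\sigma_n| .
\]
The last term tends to zero in $L^1(B)$. Hence $|\int h(u)\,\nb\cdot\psi\dd x|\le\int|\psi|\dd\mu$ for all $\psi\in C^1_c(B,\R^2)$, that is, $|Dh(u)|\le\mu$. By~\eqref{eq:chain},
\begin{equation}\label{eq:key}
|h'(\tilde u)|\,|D^du|+|h(u^+)-h(u^-)|\,\Hs\restr J_u\ \le\ \mu .
\end{equation}

Apply~\eqref{eq:key} to $h(t)=\frac12\sin kt$ and to $h(t)=\frac12\cos kt$, and add. Since $|\sin|+|\cos|\ge1$, we get $k|D^du|\le4\mu$ for every $k>0$. Thus $D^du=0$, and $\sigma=D^\perp u$ is rectifiable with $M=J_u$.

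Next take $h(t)=\frac12\tanh(k(t-q))$ and let $k\to\infty$. By Fatou's lemma, $\Hs\restr J^q\le\mu$, where $J^q$ is the part of $J_u$ on which $q$ lies strictly between $u^-$ and $u^+$. The sets $J^q$ with $q\in\Q$ cover $J_u$. Making them disjoint and summing, we obtain $\Hs\restr J_u\le\mu$.
\end{proof}

\section{Equicoercivity and the $\Gamma$-liminf inequality}\label{sec:lower}

In the next two lemmas $\alpha\ge0$, the parameter $\eps\in(0,1)$ runs through a sequence tending to zero, and $\F_\eps(\sigma_\eps,\phi_\eps)\le c_0<\infty$. We extend $\phi_\eps$ by $1$ outside $\Om$ and put
\[
\lambda:=\eps^{1/4},\qquad z_\eps:=\big((1-\lambda)^2-(1-\phi_\eps)^2\big)_+\ \in H^1_{\rm loc}(\R^2,[0,1]).
\]

\begin{lemma}\label{lem:split}
We have $\phi_\eps\to1$ and $z_\eps\to1$ in $L^1_{\rm loc}(\R^2)$, $\int z_\eps|\sigma_\eps|\dd x\to0$, and
\begin{equation}\label{eq:split}
\F_\eps(\sigma_\eps,\phi_\eps)\ \ge\ \frac12\int|\nb z_\eps|\dd x+(1-\lambda)\frac\eta\eps\int|\sigma_\eps|\dd x-o(1).
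\end{equation}
\end{lemma}

\begin{proof}
The first two limits follow from $\int(1-\phi_\eps)^2\le2c_0\eps$ and $1-z_\eps\le2\lambda+(1-\phi_\eps)^2$. Since $z_\eps=0$ on $\{\phi_\eps\le\lambda\}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:leak}
\int z_\eps|\sigma_\eps|\le\int_{\{\phi_\eps>\lambda\}}|\sigma_\eps|\le\frac1\lambda\int_\Om\phi_\eps|\sigma_\eps|\le\frac{(2c_0\eps|\Om|)^{1/2}}{\lambda}\longrightarrow0 .
\end{equation}
Now apply Young's inequality to the integrand of~\eqref{eq:F}. On $\{\phi_\eps>\lambda\}$, its last two terms add up to at least $(1-\phi_\eps)|\nb\phi_\eps|=\frac12|\nb z_\eps|$. On $\{\phi_\eps\le\lambda\}$, where $\nb z_\eps=0$ a.e., its first and last terms add up to at least
\[
\frac{\phi_\eps(1-\phi_\eps)}{\eps}|\sigma_\eps|\ge(1-\lambda)\frac\eta\eps|\sigma_\eps| .
\]
Integrating and using~\eqref{eq:leak} we obtain~\eqref{eq:split}.
\end{proof}

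\begin{lemma}\label{lem:length}
If moreover $\sigma_\eps\ws\sigma$, then $\sigma=U(M,\theta,\xi)\in\M_S(\ov\Om)$ and
\[
\Hs(M)\le\liminf_{\eps\downarrow0}\frac12\int|\nb z_\eps|\dd x .
\]
\end{lemma}

\begin{proof}
The constraint passes to the limit, so $\sigma\in\M_S(\ov\Om)$. Test $\nb\cdot\sigma=f$ with $r\psi((\cdot-x_j)/r)$, where $\psi\in C_c^\infty(\R^2)$, and let $r\downarrow0$. This gives $\nb\psi(0)\cdot\sigma(\{x_j\})=0$ for every $\psi$. Hence $|\sigma|(S)=0$.

The sequence $(\sigma_\eps)$ is bounded in $L^1$ by the uniform boundedness principle, and $(\nb z_\eps)$ is bounded in $L^1$ by~\eqref{eq:split}. Pass to a subsequence which realizes the lower limit and along which $\frac12|\nb z_\eps|\dd x\ws\mu$ on $\ov\Om$. Cover $\R^2\setminus S$ by open discs $B_1,B_2,\dots$ whose closures avoid $S$. In each $B_k$ the field $\sigma_\eps$ is divergence free for small $\eps$. By Lemma~\ref{lem:split} and Theorem~\ref{thm:local}, $\sigma\restr B_k=U(M_k,\theta_k,\xi_k)$ with $M_k\subset B_k$ and $\Hs\restr M_k\le\mu$. Therefore $\sigma$ is rectifiable, with $M$ the disjoint union of the sets $M_k\setminus\bigcup_{l<k}B_l$, and $\Hs(M)\le\mu(\ov\Om)$.
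\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coercive}]
Take any sequence $\eps\downarrow0$. By Lemma~\ref{lem:split}, $\phi_\eps\to1$ in $L^1(\Om)$ and, since $\alpha>0$, the fields $\sigma_\eps$ are bounded in $L^1$. A subsequence converges weakly-$*$, and Lemma~\ref{lem:length} applies to its limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
We may assume that the lower limit is finite and work along a sequence with bounded energies which realizes it. Then $\phi\equiv1$ by Lemma~\ref{lem:split}. By~\eqref{eq:split}, Lemma~\ref{lem:length} and the lower semicontinuity of the total variation, $\sigma=U(M,\theta,\xi)\in\M_S(\ov\Om)$ and
\[
\lim\F_\eps(\sigma_\eps,\phi_\eps)\ge\Hs(M)+\alpha|\sigma|(\ov\Om)=\E_\alpha(\sigma,1).\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

\subsection{Density of polyhedral measures}\label{sec:density}

We first replace $\sigma$ by a countable sum of segments. We then round the endpoints, which collapses all but finitely many segments. Neither operation changes the divergence.

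\begin{lemma}\label{lem:density}
Let $\sigma=U(M,\theta,\xi)\in\M_S(\ov\Om)$ with $\Hs(M)<\infty$. There are polyhedral measures $P_k=U(M_k,\theta_k,\xi_k)\in\M_S(\ov\Om)$, supported in $\Om$, such that
\[
P_k\ws\sigma,\qquad\limsup_k\Hs(M_k)\le\Hs(M),\qquad\limsup_k|P_k|(\ov\Om)\le|\sigma|(\ov\Om).
\]
\end{lemma}

\begin{proof}
We may assume that $M\subset\ov\Om$. Fix $\delta\in(0,1)$.

\medskip\noindent\textit{Step 1. Discs with two crossings.} Let $x\in M\setminus S$ satisfy (R1), and write $B_r=B_r(x)$ and $g(y)=|y-x|$. For all small $R$ the disc $B_R$ avoids $S$ and, by (R2) and (R1),
\[
\int_0^R\#(M\cap\partial B_r)\dd r\le\Hs(M\cap B_R)<3R .
\]
So $\#(M\cap\partial B_r)\le2$ for a set of radii $r\in(0,R)$ of positive measure.

Given $\psi\in C^\infty(\R^2)$ and $\gamma\in C_c^\infty(0,R)$, test the equation $\nb\cdot\sigma=0$ in $B_R$ with $\psi(y)\int_{g(y)}^\infty\gamma(r)\dd r$. This gives
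\[
\int_0^R\gamma(r)\int_{\ov B_r}\nb\psi\cdot\mathrm d\sigma\dd r=\int_M\gamma(g)\,\psi\,\theta\,\partial_\xi g\dd\Hs .
\]
Apply (R2) to the right-hand side. As $\gamma$ is arbitrary, for a.e.\ $r\in(0,R)$ we get
\begin{equation}\label{eq:flux}
\int_{\ov B_r}\nb\psi\cdot\mathrm d\sigma=\sum_{y\in M\cap\partial B_r}\psi(y)\,\theta(y)\sign\partial_\xi g(y).
\end{equation}
The sum is finite for a.e.\ $r$. Using a countable family of functions $\psi$ dense in $C^1(\ov B_R)$, we may therefore take the exceptional set of radii independent of $\psi$. The choice $\psi\equiv1$ shows that the coefficients in~\eqref{eq:flux} add up to zero.

Consequently $x$ is the centre of arbitrarily small closed discs $D$, of radius $r<\delta$, such that
\begin{equation}\label{eq:good}
2r\le(1+\delta)\Hs(M\cap D)\qquad\text{and}\qquad\nb\cdot(\sigma\restr D)=m(\delta_a-\delta_b)
\end{equation}
for some $m\ge0$ and $a,b\in D\cap\ov\Om$. (If the divergence vanishes, take $m=0$ and $a=b=x$.)

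\medskip\noindent\textit{Step 2. Chords.} By (R3), countably many disjoint discs $D_i$ as in~\eqref{eq:good} cover almost all of $M$, so that $\sigma=\sum_i\sigma\restr D_i$. Set
\[
\tau:=\sum_im_i\seg{a_i,b_i},\qquad\ell_i:=|b_i-a_i| .
\]
Testing the identity in~\eqref{eq:good} with linear functions gives $\sigma(D_i)=m_i(b_i-a_i)=\tau(D_i)$. Together with the inequality in~\eqref{eq:good}, this yields
\begin{equation}\label{eq:chords}
\sum_i\ell_i\le(1+\delta)\Hs(M),\qquad\sum_im_i\ell_i\le|\sigma|(\ov\Om).
\end{equation}
The series for $\sigma$ and $\tau$ converge in total variation, and their terms have the same divergences. Hence
\begin{equation}\label{eq:dipoles}
\sum_im_i(\delta_{a_i}-\delta_{b_i})=f\qquad\text{in }\mathcal D'(\R^2).
\end{equation}
Since $(\tau-\sigma)(D_i)=0$, we also have $|\int\psi\cdot\mathrm d(\tau-\sigma)|\le2\delta\Lip(\psi)\,|\sigma|(\ov\Om)$ for every Lipschitz field $\psi$. Thus $\tau\ws\sigma$ as $\delta\downarrow0$.

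\medskip\noindent\textit{Step 3. Rounding.} Keep $\delta$ fixed. For $h>0$ and $y\in[0,h)^2$, call \emph{cells} the open squares $y+Q$, where $Q=hp+(0,h)^2$ and $p\in\Z^2$. We take $h$ so small that no cell contains two points of $S$. For a.e.\ $y$, each of the points $a_i,b_i,x_j$ lies in a cell, and every cell satisfies
\begin{equation}\label{eq:balance}
\sum_im_i\big(\one_{y+Q}(a_i)-\one_{y+Q}(b_i)\big)=f(y+Q).
\end{equation}
Indeed,~\eqref{eq:balance} is the convolution of~\eqref{eq:dipoles} with $\one_{-Q}$. As a function of $y\in\R^2$, its $i$-th term has $L^1$ norm at most $4hm_i\ell_i$, so the series converges in $L^1$ and almost everywhere.

Let $I$ be the set of indices $i$ such that $a_i$ and $b_i$ lie in different cells. The proportion of shifts $y$ for which $i\in I$ is at most $\min\{1,2\ell_i/h\}$. By averaging, we can fix a shift $y$ with the above properties and with
\begin{equation}\label{eq:omega}
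h\sum_{i\in I}(1+m_i)\ \le\ \omega(h):=\sum_i(1+m_i)\min\{h,2\ell_i\}.
\end{equation}
By~\eqref{eq:chords} and dominated convergence, $\omega(h)$ is finite and tends to $0$ with $h$. In particular $I$ is finite.

In each cell that meets $\ov\Om$ choose a point of $\Om$, namely $x_j$ if the cell contains $x_j$. Let $\hat a$ denote the point chosen in the cell of $a$, and set
\[
P:=\sum_im_i\seg{\hat a_i,\hat b_i}.
\]
The terms with $i\notin I$ vanish, so $P$ is polyhedral. It is supported in $\Om$ by convexity. The mass of $\nb\cdot P$ at the point chosen in $y+Q$ is the left-hand side of~\eqref{eq:balance}, so $\nb\cdot P=f$.

For $i\in I$ we have $|\hat b_i-\hat a_i|\le\ell_i+3h$. By~\eqref{eq:omega}, for every $n\ge0$,
\begin{equation}\label{eq:tails}
\sum_{i}|\hat b_i-\hat a_i|\le\sum_i\ell_i+3\omega(h),\qquad\sum_{i>n}m_i|\hat b_i-\hat a_i|\le\sum_{i>n}m_i\ell_i+3\omega(h).
\end{equation}
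As $h\downarrow0$, each term of $P$ converges to the corresponding term of $\tau$, and~\eqref{eq:tails} controls the tails. Hence $P\ws\tau$. With $n=0$,~\eqref{eq:tails} and~\eqref{eq:chords} bound the length of $P$ by $(1+\delta)\Hs(M)+3\omega(h)$ and its mass by $|\sigma|(\ov\Om)+3\omega(h)$. It remains to take $\delta_k\downarrow0$ and then $h_k$ small enough.
\end{proof}

\subsection{An explicit recovery sequence}\label{sec:recovery}

Where $\phi=\eta$, Young's inequality in Lemma~\ref{lem:split} is asymptotically sharp when $|\sigma|=1/\eta$. We therefore spread a flux $m$ uniformly over a strip of width $m\eta$. This works for $\alpha=0$ as well as for $\alpha>0$.

\begin{lemma}\label{lem:recovery}
Let $P\in\M_S(\ov\Om)$ be polyhedral and supported in $\Om$. For small $\eps$ there are pairs $(\sigma_\eps,\phi_\eps)\in V_\eps\times W_\eps$ converging to $(P,1)$ such that
\[
\limsup_{\eps\downarrow0}\int|\sigma_\eps|\dd x\le|P|(\ov\Om),\qquad\limsup_{\eps\downarrow0}\F_\eps(\sigma_\eps,\phi_\eps)\le\E_\alpha(P,1).
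\]
\end{lemma}

\begin{proof}
After subdividing and merging segments, we can write $P=\sum_{i=1}^nm_i\seg{a_i,b_i}$ with $m_i>0$, with $\ell_i=|b_i-a_i|>0$, and with segments that meet only at common endpoints. Then $|P|(\ov\Om)=\sum_im_i\ell_i$ and $\E_\alpha(P,1)=\sum_i(1+\alpha m_i)\ell_i$. Below, $\eps$ is small and $C$ denotes constants independent of $\eps$. Note that $\eta\le C\eps$.

\medskip\noindent\textit{Construction of $\sigma_\eps$.} Consider one segment and drop the index $i$. Choose direct orthonormal coordinates $(s,t)$, with basis $(e_1,e_2)$, in which $a=(0,0)$ and $b=(\ell,0)$. The field $T:=m\seg{a,b}*\rho_\eps$ is bounded by $C/\eps$ and is supported within distance $\eps$ of the segment. Define
\[
H(t):=m\int_{\R\times(-\infty,t)}\rho_\eps\dd x,\qquad L(t):=\min\{m,\,t_+/\eta\}.
\]
Then $T=H'(t)e_1$ for $\eps\le s\le\ell-\eps$. Both $H$ and $L$ increase from $0$ to $m$, and they agree for $|t|\ge C\eps$. Let $\chi:\R\to[0,1]$ vanish outside $(\eps,\ell-\eps)$, equal $1$ on $[2\eps,\ell-2\eps]$, and be $1/\eps$-Lipschitz. With $v(s,t):=\chi(s)(L(t)-H(t))$ we have
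\begin{equation}\label{eq:field}
T+\nb^\perp v=\chi L'e_1+\big[(1-\chi)T-\chi'(L-H)e_2\big].
\end{equation}
The first term on the right is bounded by $1/\eta$ and vanishes outside the rectangle $R:=[0,\ell]\times[0,m\eta]$. The bracket is bounded by $C/\eps$ and is supported within distance $C\eps$ of $\{a,b\}$.

Summing over the segments, we set
\[
\sigma_\eps:=P*\rho_\eps+\sum_i\nb^\perp v_i ,\qquad\text{so that}\quad\nb\cdot\sigma_\eps=f*\rho_\eps .
\]
Let $D$ be the union of the closed discs of radius $C\eps$ centred at the endpoints. For $C$ large, the rectangles $R_i$ are pairwise disjoint outside $D$, and~\eqref{eq:field} gives
\begin{equation}\label{eq:bound}
|\sigma_\eps|\le\frac1\eta\sum_i\one_{R_i}+\frac C\eps\one_D .
\end{equation}
Thus $\sigma_\eps$ vanishes outside $K:=D\cup\bigcup_iR_i\subset\Om$, belongs to $V_\eps$, and satisfies $\int|\sigma_\eps|\le\sum_im_i\ell_i+C\eps$. Since $v_i\to0$ in $L^1$, it follows that $\sigma_\eps\ws P$.

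\medskip\noindent\textit{Construction of $\phi_\eps$.} With $d:=\dist(\cdot,K)$, let
\[
\phi_\eps:=\max\Big\{\eta,\ \min\big\{1,\ (1+\eps)(1-e^{-d/\eps})\big\}\Big\}.
\]
This Lipschitz function equals $\eta$ on $K$ and equals $1$ where $d\ge\eps\log(1+1/\eps)$. Hence $\phi_\eps\in W_\eps$ and $\phi_\eps\to1$ in $L^1(\Om)$.

\medskip\noindent\textit{Estimate of the energy.} By~\eqref{eq:bound}, the integrand of~\eqref{eq:F} is at most $1/\eps$ a.e.\ on $K\setminus D$ and at most $C/\eps$ a.e.\ on $D$. So $K$ contributes at most
\[
\frac\eta\eps\sum_im_i\ell_i+C\eps\ \longrightarrow\ \alpha\sum_im_i\ell_i .
\]
Outside $K$ we have $\sigma_\eps=0$, and both $1-\phi_\eps$ and $\eps|\nb\phi_\eps|$ are at most $(1+\eps)e^{-d/\eps}$. The integrand there is at most $(1+\eps)^2\eps^{-1}\sum_Ae^{-2\dist(\cdot,A)/\eps}$, where $A$ runs over the rectangles and discs that form $K$. For such a set $A$ and $t>0$, the curve $\{\dist(\cdot,A)=t\}$ has length $\Per(A)+2\pi t$. Therefore
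\[
\frac1\eps\int_{\R^2\setminus A}e^{-2\dist(x,A)/\eps}\dd x=\frac1\eps\int_0^\infty e^{-2t/\eps}\big(\Per(A)+2\pi t\big)\dd t=\frac{\Per(A)+\pi\eps}2 .
\]
This tends to $\ell_i$ for $A=R_i$ and to $0$ for the discs. Adding the contributions, we find $\limsup\F_\eps(\sigma_\eps,\phi_\eps)\le\sum_i(1+\alpha m_i)\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limsup}]
If $\E_\alpha(\sigma,\phi)=+\infty$, the constant family works. Otherwise $\phi\equiv1$, and Lemma~\ref{lem:density} gives polyhedral measures $P_k\ws\sigma$ with $\limsup_k\E_\alpha(P_k,1)\le\E_\alpha(\sigma,1)$. We may assume that $|P_k|(\ov\Om)\le|\sigma|(\ov\Om)+1$. Fix a metric that induces the topology of
\[
X:=\big\{\tau\in\M(\ov\Om,\R^2):|\tau|(\ov\Om)\le|\sigma|(\ov\Om)+2\big\}\times L^1(\Om).
\]
Choose a strictly decreasing sequence $\eps_k\to0$ with the following property: for $\eps\le\eps_k$, the pair given by Lemma~\ref{lem:recovery} for $P_k$ lies in $X$, is within distance $1/k$ of $(P_k,1)$, and has energy at most $\E_\alpha(P_k,1)+1/k$. Using this pair for $\eps_{k+1}<\eps\le\eps_k$ gives the required family.
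\end{proof}

\end{document}
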